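\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bz}{\dot{B}^0_{\infty,\infty}}
\newcommand{\eop}{\hfill\rule{0.2cm}{0.2cm}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of the Type I regularity criteria for the 2D Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the continuation theorems of Chae and Wolf for the 2D inviscid Boussinesq equations. Two cancellations remove the non-integrable coefficient $(-t)^{-1}$ from their energy estimate, after which Gronwall's lemma applies directly. No earlier blow-up criterion is used.

\medskip
\noindent{\bf keywords:} Boussinesq equations, Type I blow-up, continuation criterion
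\end{abstract}

\section{Introduction}

This note concerns the inviscid Boussinesq system
\begin{equation}\label{bou}
\begin{cases}
\partial_t v+(v\cdot\nabla)v=\theta e_1-\nabla\pi,\qquad \nabla\cdot v=0,\\[0.2cm]
\partial_t\theta+v\cdot\nabla\theta=0
\end{cases}
\qquad\text{in }\R^2\times(-1,0)
\end{equation}
for the velocity $v$, temperature $\theta$ and pressure $\pi$ of a fluid driven by buoyancy. It is also a standard model for axisymmetric 3D Euler flow away from the axis (see \cite{mb}). We write $\omega=\partial_1v_2-\partial_2v_1$. As in \cite[Definition 1.1]{cw}, a solution which is regular before time $0$ is one with
\begin{equation}\label{class}
(v,\theta)\in C([-1,0);W^{2,p}(\R^2)),\qquad 2<p<\infty,
\end{equation}
and the question is whether its norm stays bounded as $t\to0^-$.

In the spirit of Beale, Kato and Majda \cite{bkm}, Chae and Nam \cite{cn} showed that a solution in $H^m$, $m>2$, cannot blow up while $\|\nabla\theta\|_{L^\infty}$ is integrable in time. Criteria in Besov spaces can be found in \cite{dan}. Under the scalings of \eqref{bou}, $\nabla v$ behaves like an inverse time and $\nabla\theta$ like its square, which explains the following terminology from \cite{cw}.

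\begin{defin}
A blow-up at $t=0$ is of {\em Type I with respect to $v$} if $(-t)\|\nabla v(t)\|_{L^\infty}$ is bounded on $(-1,0)$, and of {\em Type I with respect to $\theta$} if $t^2\|\nabla\theta(t)\|_{L^\infty}$ is bounded there.
\end{defin}

Our purpose is to simplify the proof of the main result of \cite{cw}, which reads as follows. The norm of $\Bz$ is recalled in Section 2.

\begin{thm}[Chae and Wolf]\label{main}
Let $(v,\theta)$ solve \eqref{bou} in the class \eqref{class}. Each of the following conditions implies that $v,\theta\in L^\infty(-1,0;W^{2,p}(\R^2))$.
\begin{itemize}
\item[(i)] $\displaystyle \limsup_{t\to0^-}\,(-t)\|\nabla v(t)\|_{L^\infty}<2$.
\item[(ii)] $\displaystyle \int_{-1}^0(-t)\|\nabla\theta(t)\|_{L^\infty}\,dt<+\infty$.
\item[(iii)] $\displaystyle \int_{-1}^0\|\omega(t)\|_{\Bz}\,dt+\int_{-1}^0(-t)\|\nabla\theta(t)\|_{\Bz}\,dt<+\infty$.
\item[(iv)] $\displaystyle \int_{-1}^0\|\omega(t)\|_{\Bz}\,dt+\sup_{-1<t<0}t^2\|\nabla\theta(t)\|_{L^\infty}<+\infty$.
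\end{itemize}
\end{thm}

\begin{rem}
(a) The substance of the theorem lies in (iii) and (iv). For these, Chae and Wolf derive a differential inequality for $\|\nabla\omega\|_{L^p}+(-t)\|\nabla^2\theta\|_{L^p}$ which contains the non-integrable coefficient $(-t)^{-1}$. It yields only a bound by a negative power of $-t$. They insert this bound into an estimate along particle paths, restart at a time after which the vorticity integral is small, deduce $\|\nabla\theta\|_{L^\infty}\le C(-t)^{-1/2}$, and then invoke the known criterion in terms of $\int\|\nabla\theta\|_{L^\infty}dt$. The coefficient $(-t)^{-1}$ appears again, with a small factor, in their proof of a local version of (ii) in \cite{cw2}. Chae and Constantin \cite{cc} quote (ii) to obtain criteria involving the pressure.

\medskip
\noindent(b) We show that this coefficient need not arise. Differentiating the weight $-t$ produces a negative term, which is discarded in \cite{cw}. If kept, it cancels the buoyancy term exactly. This reflects the identity
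\[
(\partial_t+v\cdot\nabla)(\omega+t\,\partial_2\theta)=(-t)\,\partial_2v\cdot\nabla\theta ,
\]
and it settles (iii). For (iv) we add a multiple of the Type I quantity $t^2\|\nabla\theta\|_{L^\infty}$ to the logarithm of the energy. The derivative of the weight $t^2$ then absorbs the remaining term $(-t)\|\nabla\theta\|_{L^\infty}$. In both cases one application of Gronwall's lemma bounds the energy on all of $[-1,0)$. The power bounds, the restart and the appeal to another criterion are no longer needed.

\medskip
\noindent(c) The weighted energy, up to lower order terms, and the reductions (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are taken from \cite{cw}. The use of a logarithmic inequality together with Gronwall's lemma is the method of \cite{bkm}. Our contribution is the two cancellations in (b).
\end{rem}

The second cancellation also gives a brief proof of the other theorem of \cite{cw}. As in that paper, we reduce it to condition (i).

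\begin{thm}[Chae and Wolf]\label{second}
For every $p\in(2,\infty)$ there is $\varepsilon=\varepsilon(p)>0$ with the following property. A solution of \eqref{bou} in the class \eqref{class} such that
\begin{equation}\label{small}
\limsup_{t\to0^-}\,t^2\log(-1/t)\,\|\nabla\theta(t)\|_{L^\infty}\le\varepsilon
\end{equation}
satisfies $v,\theta\in L^\infty(-1,0;W^{2,p}(\R^2))$.
\end{thm}

\section{Proof of the Main Theorems}

The constants $c,c_0,c_1$ depend only on $p$, while $C$ may depend on the solution. We measure the matrix $\nabla v$ in the operator norm and all other tensors in the Euclidean norm, and we put $\|f\|_{W^{1,p}}=\|f\|_{L^p}+\|\nabla f\|_{L^p}$. Fix a homogeneous Littlewood--Paley decomposition $(\Delta_j)_{j\in\mathbb Z}$. Then
\[
\|f\|_{\Bz}:=\sup_{j\in\mathbb Z}\|\Delta_jf\|_{L^\infty}\le c\|f\|_{L^\infty}.
\]
We use three standard facts (see e.g.\ \cite{bcd,mb}), all of which are also used in \cite{cw}.

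\begin{itemize}
\item[(A)] {\em The logarithmic Sobolev inequality} (cf.\ \cite{kot}). For $f\in W^{1,p}(\R^2)$,
\[
\|f\|_{L^\infty}\le c\,\big(1+\|f\|_{\Bz}\big)\log\big(e+\|f\|_{W^{1,p}}\big).
\]
Indeed, Bernstein's inequalities give $\|\Delta_jf\|_{L^\infty}\le c2^{-\sigma|j|}\|f\|_{W^{1,p}}$ with $\sigma=\min\{2/p,1-2/p\}$. In the sum $f=\sum_j\Delta_jf$, use this bound for $|j|>\sigma^{-1}\log_2(e+\|f\|_{W^{1,p}})$, and the bound $\|f\|_{\Bz}$ for the other $j$.

\item[(B)] {\em Calder\'on--Zygmund estimates.} The Leray projection $\mathbb P$ is bounded on $L^p$, and a divergence free $v\in W^{2,p}(\R^2)$ satisfies
\[
\|\nabla v\|_{W^{1,p}}\le c_0\|\omega\|_{W^{1,p}},\qquad \|\nabla v\|_{\Bz}\le c\|\omega\|_{\Bz}.
\]

\item[(C)] {\em The transport estimate.} Let $v$ be divergence free and as in \eqref{class}, let $D_tf=\partial_tf+\nabla\cdot(vf)$, and let $q\in\{p,\infty\}$. If $f$ and the distribution $D_tf$ belong to $C([-1,0);L^q)$, then $\|f(t)\|_{L^q}$ is locally Lipschitz on $[-1,0)$ and
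\[
\frac{d}{dt}\|f\|_{L^q}\le\|D_tf\|_{L^q}.
\]
This follows by integrating along the flow of the Lipschitz field $v$, which preserves measure.
\end{itemize}
Here and below, differential inequalities hold for almost every $t$.

\bigskip
\noindent{\bf Proof of Theorem \ref{main}:} Set
\[
L=\|\nabla v\|_{L^\infty},\quad G=\|\nabla\theta\|_{L^\infty},\quad A=\|\omega\|_{W^{1,p}},\quad B=\|\nabla\theta\|_{W^{1,p}}.
\]
Differentiation of \eqref{bou} gives
\begin{align*}
&D_t\omega=-\partial_2\theta,\qquad D_t\partial_i\theta=-\partial_iv\cdot\nabla\theta,\qquad
D_t\partial_i\omega=-\partial_iv\cdot\nabla\omega-\partial_i\partial_2\theta,\\
&D_t\partial_i\partial_j\theta=-\partial_iv\cdot\nabla\partial_j\theta-\partial_jv\cdot\nabla\partial_i\theta-\partial_i\partial_jv\cdot\nabla\theta .
\end{align*}
Since $W^{1,p}\hookrightarrow L^\infty$, we may apply (C) to the first two equations with $q=\infty$, and to all four with $q=p$. Using $\|\nabla^2v\|_{L^p}\le c_0A$, we obtain
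\begin{align}
&\frac{d}{dt}\|\omega\|_{L^\infty}\le G,\qquad G'\le LG,\label{low}\\
&A'\le LA+B,\qquad B'\le 2LB+c_0GA.\label{high}
\end{align}

It is enough to show that $L\in L^1(-1,0)$. Indeed, $G$ is then bounded by \eqref{low}, and $\|\theta\|_{L^p}$ is conserved. From \eqref{high} and $\partial_tv=\mathbb P(\theta e_1-v\cdot\nabla v)$ we have
\[
(A+B)'\le(1+2L+c_0G)(A+B),\qquad \frac{d}{dt}\|v\|_{L^p}\le c\|\theta\|_{L^p}+cL\|v\|_{L^p}.
\]
Hence $A$, $B$ and $\|v\|_{L^p}$ are bounded, and (B) gives the assertion.

Now define
\[
y=\log\big(e+A+(-t)B\big)\ge1 .
\]
The term $B$ in the bound for $A'$ is cancelled by the derivative of the weight:
\[
\big(A+(-t)B\big)'=(A'-B)+(-t)B'\le LA+2L(-t)B+c_0(-t)GA .
\]
Therefore
\begin{equation}\label{key}
y'\le 2L+c_0(-t)G .
\end{equation}
Applying (A) to $f=\nabla v$, with the help of (B), and to $f=(-t)\nabla\theta$, we also get
\begin{equation}\label{log}
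L\le c\big(1+\|\omega\|_{\Bz}\big)\,y,\qquad (-t)G\le c\big(1+(-t)\|\nabla\theta\|_{\Bz}\big)\,y .
\end{equation}

\medskip
\noindent\underline{\it Proof for (iii):} By \eqref{key} and \eqref{log},
\[
y'\le c\big(1+\|\omega\|_{\Bz}+(-t)\|\nabla\theta\|_{\Bz}\big)\,y .
\]
The coefficient is integrable on $(-1,0)$, so $y$ is bounded by Gronwall's lemma. Then $L\in L^1(-1,0)$ by \eqref{log}.

\medskip
\noindent\underline{\it Proof for (iv):} Put $z=y+c_0t^2G$. By \eqref{low} we have $(t^2G)'\le t^2GL-2(-t)G$, and the negative term absorbs the last term of \eqref{key}. Thus every solution satisfies
\begin{equation}\label{key2}
z'\le(2+c_0t^2G)\,L .
\end{equation}
Under (iv) the factor in parentheses is bounded, so \eqref{log} and $y\le z$ give $z'\le C(1+\|\omega\|_{\Bz})\,z$. Hence $z$ and $y$ are bounded, and again $L\in L^1(-1,0)$ by \eqref{log}.

\medskip
\noindent\underline{\it Proof for (ii):} By \eqref{low} and Fubini's theorem,
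\[
\int_{-1}^0\|\omega(t)\|_{L^\infty}\,dt\le\|\omega(-1)\|_{L^\infty}+\int_{-1}^0(-s)G(s)\,ds<+\infty .
\]
Since $\|\cdot\|_{\Bz}\le c\|\cdot\|_{L^\infty}$, condition (iii) holds.

\medskip
\noindent\underline{\it Proof for (i):} There is $\gamma<2$ such that $L\le\gamma/(-t)$ near $t=0$. By \eqref{low}, $(-t)^\gamma G$ is non-increasing there. Hence $(-t)G\le C(-t)^{1-\gamma}$, which is integrable, and condition (ii) holds. \eop

\bigskip
\noindent{\bf Proof of Theorem \ref{second}:} All inequalities in this proof are for $t$ sufficiently close to $0$. Let
\[
\ell=\log(-1/t),\qquad h=\frac{\ell'}{\ell}=\frac1{(-t)\ell},\qquad\text{so that}\quad h'=\frac{1-1/\ell}{t^2\ell}.
\]
By \eqref{small} we have $t^2G\le1$ and $G\le2\varepsilon h'$. Since $h\to+\infty$, the first inequality in \eqref{low} yields $1+\|\omega\|_{L^\infty}\le3\varepsilon h$. Therefore \eqref{key2} and \eqref{log} give
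\begin{equation}\label{last}
z'\le(2+c_0)L\le c_1\varepsilon hz .
\end{equation}
Take $\varepsilon=1/(2c_1)$. Then $z\ell^{-1/2}$ is non-increasing, and the second inequality in \eqref{last} shows that
\[
(-t)L\le z/\ell\le C\ell^{-1/2}\to0\qquad\text{as }t\to0^- .
\]
Thus condition (i) of Theorem \ref{main} is satisfied. \eop

\begin{rem}
The same argument gives a criterion containing both (iii) and (iv). Let $M\ge0$ and $E=\{t\in(-1,0):t^2G(t)>M\}$. The conclusion of Theorem \ref{main} holds whenever
\[
\int_{-1}^0\|\omega(t)\|_{\Bz}\,dt+\int_E(-t)\|\nabla\theta(t)\|_{\Bz}\,dt<+\infty .
\]
To see this, take $z=y+c_0\min\{t^2G,M\}$. The derivative of the minimum vanishes on $E$, and is at most $ML-2(-t)G$ almost everywhere outside $E$. By \eqref{key} and \eqref{log},
\[
z'\le(2+c_0M)L+c_0\mathbf 1_E\,(-t)G\le C\big(1+\|\omega\|_{\Bz}+\mathbf 1_E\,(-t)\|\nabla\theta\|_{\Bz}\big)\,z .
\]
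So $z$ is bounded, and $L\in L^1(-1,0)$ by \eqref{log}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{bcd} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer (2011).

\bibitem{bkm} J. T. Beale, T. Kato and A. Majda, {\it Remarks on the breakdown of smooth solutions for the 3-D Euler equations}, Comm. Math. Phys. {\bf 94} (1984), 61--66.

\bibitem{cc} D. Chae and P. Constantin, {\it Remarks on type I blow up for the 3D Euler equations and the 2D Boussinesq equations}, arXiv:2103.10672.

\bibitem{cn} D. Chae and H.-S. Nam, {\it Local existence and blow-up criterion for the Boussinesq equations}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 127} (1997), 935--946.

\bibitem{cw} D. Chae and J. Wolf, {\it On the regularity of solutions to the 2D Boussinesq equations satisfying Type I conditions}, arXiv:1709.02030.

\bibitem{cw2} D. Chae and J. Wolf, {\it Removing Type II singularities off the axis for the 3D axisymmetric Euler equations}, arXiv:1712.07434.

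\bibitem{dan} R. Danchin, {\it Remarks on the lifespan of the solutions to some models of incompressible fluid mechanics}, arXiv:1201.6326.

\bibitem{kot} H. Kozono, T. Ogawa and Y. Taniuchi, {\it The critical Sobolev inequalities in Besov spaces and regularity criterion to some semi-linear evolution equations}, Math. Z. {\bf 242} (2002), 251--278.

\bibitem{mb} A. Majda and A. Bertozzi, {\it Vorticity and Incompressible Flow}, Cambridge Univ. Press (2002).

\end{thebibliography}
\end{document}
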